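\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{property}{Property}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\cov}{\mathsf{Cov}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uC}{\underline{C}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\one}{\mathbf{1}}

\title{Complete and optimal measures of path-specific influence in the presence of intermediate confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

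\begin{abstract}
A measure of the influence along a causal path gives a valid test of mechanism if it vanishes whenever the path is inactive for every individual. D\'iaz (2024) proposed identified measures with this aim for a graph with two mediators. In this article we determine what can be achieved for every path of every acyclic graph without hidden confounding, allowing many mediators and time-varying treatments. The answer depends on the forks of the path, the mediators that are parents of two of its non-initial vertices. If there is no fork, we construct a measure that vanishes if and only if the data are compatible with the sharp null. If all forks lie off the path, the measure remains valid and detects every distribution detected by any valid analytic measure, a class that includes the usual effects based on random draws. If a fork lies on the path, every valid analytic measure is identically zero. In particular, the sharp null property claimed for the recanting twin effect along $A\to Z\to M\to Y$ fails, and no nonzero analytic measure can restore it. For categorical data, compatibility with the sharp null is decidable in polynomial time when there is no fork, and is NP-hard otherwise.
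\end{abstract}

\section{Introduction}

Path analysis asks which of the routes from an exposure to an outcome transmit an effect. Natural path-specific effects address this question through nested counterfactuals, but they are not identified when a variable affected by the exposure acts as a recanting witness \citep{avin}. Randomized interventional effects \citep{vvr} are identified, but can be nonzero when no individual has a mediated effect \citep{miles}. An identified substitute for a natural effect should therefore be checked against a \textit{sharp null criterion}: it must vanish when the mechanism is absent for everyone.

\citet{diaz} formulated this criterion for the four paths in a graph with an intermediate confounder $Z$ and a mediator $M$. He proposed measures in which a random draw replaces the witness, and his main results (Theorems 3 and 8; we use the numbering of the arXiv version) state that they satisfy the criterion. He left open the case of several ordered mediators and time-varying treatments. The draws were later named \textit{recanting twins}, and estimators and extensions were developed by \citet{vo} and \citet{liu}. \citet{le} and \citet{levis} showed that twin effects and natural effects can have opposite signs. The latter authors also derived sharp bounds on the natural effects, and announced a separate study of the mediation properties of twins. In longitudinal settings, \citet{ou} treat effects that have no recanting witness.

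The sharp null criterion alone is a weak requirement, since the zero functional meets it. One would also like the converse, that a measure vanishes only if the data could have come from a model in which the path is inactive. We call such a measure \textit{complete}. It captures all testable implications of the sharp null. Testable implications of the absence of a direct effect go back to \citet{robins}, and \citet{kwon} study them without assumptions on how the mediator is assigned. We know of no corresponding characterization for general paths.

In this article we give a graphical classification of the paths that admit valid or complete measures, and construct the best measure in each case. Call a mediator a \textit{fork} of a path if it is a parent of two non-initial vertices of the path. Table~\ref{tab} summarizes the results. The positive results hold for variables of any type. The optimality and impossibility results concern \textit{analytic} measures, which depend analytically on the conditional distributions and are stable under recoding of the mediators.

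\begin{table}[ht]
\centering\small
\begin{tabular}{llll}\hline
Forks of the path & Best valid analytic measure & Deciding compatibility & In \citet{diaz}\\\hline
None & $\Theta_\pi$, complete & polynomial time & $A\to Y$, $A\to Z\to Y$\\
Only off the path & $\Theta_\pi$, not complete & NP-hard & $A\to M\to Y$\\
Some on the path & zero & NP-hard & $A\to Z\to M\to Y$\\\hline
\end{tabular}
\caption{The three kinds of path. The measure $\Theta_\pi$ is given in Definition~\ref{def:measure}.}\label{tab}
\end{table}

We describe the model in \S\ref{sec:model} and two limitations of recanting twins in \S\ref{sec:twins}. The measures are constructed in \S\ref{sec:measure}, their optimality is the subject of \S\ref{sec:opt}, and \S\ref{sec:test} gives a finite-sample test. Open questions are discussed in \S\ref{sec:disc}, and all proofs are in the appendix.

\section{Notation and causal model}\label{sec:model}

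Let $\mathcal G$ be a finite directed acyclic graph with a fixed topological order. Its vertices are one or more real-valued \textit{exposures}, \textit{mediators} with values in standard Borel spaces, and a real-valued outcome $Y$, which comes last. Exposures may have parents, and time-varying covariates count as mediators. A \textit{path} is a directed path $\pi=(V_0,\ldots,V_r)$ from an exposure $V_0=A$ to $V_r=Y$ whose interior vertices are mediators. We assume that every mediator lies on some path. Write $\P$ for the observed distribution and $\P_V$ for the marginal of $V$.

\begin{assumption}[Structural causal model]\label{a:scm}
Each variable satisfies $V=f_V(\pa(V),U_V)$, where the functions are measurable and the errors $U_V$ are mutually independent.
\end{assumption}

\begin{assumption}[Positivity]\label{a:pos}
$\P$ and $\bigotimes_V\P_V$ have the same null sets.
\end{assumption}

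Both assumptions are in force throughout. The second says that the joint density is positive, as in \citet{vo}. We work within a stratum of the baseline covariates $W$, which we suppress. The independence conditions of \citet{diaz} then amount to Assumption~\ref{a:scm}. Averaging a measure over $W$ preserves Properties~\ref{p:null} and \ref{p:mono} below.

We use the usual nested counterfactuals \citep{avin,shpitser}. Let $\bar a=(a_\pi)_\pi$ assign to each path a value of its exposure. For a terminal segment $\tau=(V,\ldots,Y)$ of a path, let $V_\tau(\bar a)=a_\tau$ if $V$ is an exposure, and otherwise let
\[V_\tau(\bar a)=f_V\big(\{L_{(L,\tau)}(\bar a)\}_{L\in\pa(V)},U_V\big).\]
We call $V_\tau(\bar a)$ a \textit{version} of $V$, and write $Y(\bar a)$ for $Y_{(Y)}(\bar a)$.

\begin{definition}[Path-specific sharp null]
The path $\pi$ is \textit{inactive} if, with probability one, the function $\bar a\mapsto Y(\bar a)$ does not depend on $a_\pi$. A distribution is \textit{compatible} with the sharp null for $\pi$ if it is generated by some structural causal model (SCM) on $\mathcal G$ in which $\pi$ is inactive.
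\end{definition}

For the complete graph on $(A,Z,M,Y)$ we have $Y(\bar a)=Y(a_1,Z(a_2),M(a_4,Z(a_3)))$. The four coordinates belong to $P_1:A\to Y$, $P_2:A\to Z\to Y$, $P_3:A\to Z\to M\to Y$ and $P_4:A\to M\to Y$, and inactivity is the null of \citet[Definition 5]{diaz}. The first two properties below are his, with monotonicity read in the weak sense.

\begin{property}[Sharp null criterion]\label{p:null}
A functional $\Psi$ is \textit{valid} for $\pi$ if $\Psi(\P)=0$ whenever $\pi$ is inactive.
\end{property}

\begin{property}[Monotonicity criterion]\label{p:mono}
$\Psi(\P)\ge0$ whenever $Y(\bar a)$ is almost surely nondecreasing in $a_\pi$, and $\Psi(\P)\le 0$ whenever it is almost surely nonincreasing.
\end{property}

\begin{property}[Completeness]
A valid $\Psi$ is \textit{complete} if $\Psi(\P)=0$ implies that $\P$ is compatible with the sharp null for $\pi$.
\end{property}

\section{Recanting twins and their limitations}\label{sec:twins}

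The twin effect along $P_3$ is
\[\psi_{P_3}=\E[Y(0,Z_0,M(1,Z(1)))-Y(0,Z_0,M(1,Z(0)))],\]
where $Z_0$ is an independent draw from the distribution of $Z(0)$.

\begin{example}[The twin effect along $P_3$ is not valid]\label{ex:invalid}
Let $A$ be a fair coin, and let $(Z(0),Z(1))$ be uniform on $\{(0,0),(1,1),(2,2),(0,1)\}$. With independent uniform errors, set
\[M(a,z)=\one\big[3U_M\le 1+\one\{z=1\}\big],\qquad Y(a,z,m)=\one\big[3U_Y\le 1+m\one\{z=2\}\big].\]
Positivity holds. If $Z(0)=Z(1)$, changing $a_3$ changes nothing. Otherwise $Z(a_2)\ne2$, so $Y$ ignores $M$. Thus $P_3$ is inactive. However,
\[\psi_{P_3}=\tfrac13\,\P(Z_0=2)\,\E[M(1,Z(1))-M(1,Z(0))]=\tfrac13\cdot\tfrac14\cdot\tfrac1{12}=\tfrac1{144}.\]
The corresponding covariance contrast of \citet{diaz} equals $1/576$.
\end{example}

The example contradicts the $P_3$ part of Theorems 3 and 8 of \citet{diaz}. The proof given there applies to the twin an identity that holds only at the individual's own values $Z(a)$. A second limitation is that twins can miss a path that the data show to be active.

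\begin{example}[Twin measures are not complete]\label{ex:incomplete}
Let $A$ be a fair coin, and let $Z\in\{-1,0,1\}$ be symmetric given $A$, with $\P(Z=0\mid A=a)=(1+a)/3$. Let $M$ be an independent fair coin, and let $Y$ be binary with $\P(Y=1\mid a,z,m)=1/2+z/4$. Every counterfactual outcome in Theorem 6 of \citet{diaz} is then a fair coin given $A$, so all contrasts of their distributions vanish. Yet Theorem~\ref{t:valid} and Remark~\ref{r:bisim} below show that $P_2$ is active in every SCM that generates these data.
\end{example}

\section{Measuring the influence along a path}\label{sec:measure}

Fix a path $\pi=(V_0,\ldots,V_r)$.

\begin{definition}[Forks and chords]
A \textit{fork} of $\pi$ is a mediator that is a parent of at least two of $V_1,\ldots,V_r$. A \textit{chord} is an edge $V_i\to V_j$ with $1\le i<j-1$. Thus $\pi$ has a chord exactly when one of its forks lies on $\pi$. Edges out of exposures are never chords.
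\end{definition}

The parents of $V_j$ other than $V_{j-1}$ are its \textit{side inputs}. Write $\p_j(\cdot\mid v,c)$ for the distribution of $V_j$ given $V_{j-1}=v$ and side inputs $c$. For $c=(c_1,\ldots,c_r)$, let $Y_\pi(a,c)$ be the last term of the recursion
\begin{equation}\label{eq:chain}
X_0=a,\qquad X_j=f_{V_j}(X_{j-1},c_j,U_{V_j}).
\end{equation}
Following the information transfer idea of \citet{diaz}, we feed the side inputs with independent draws from their marginal distributions. We use two schemes.
\begin{itemize}
\item In the \textit{free} scheme, each side input of each $V_j$ receives its own draw.
\item The \textit{tied} scheme is defined for chordless paths. Each mediator is drawn once, and that draw is used wherever the mediator is a side input. Exposures still receive separate draws.
\end{itemize}
The schemes coincide when $\pi$ has no fork. In either scheme, let $N_j\sim\nu_j$ collect the draws first used at step $j$, and let $H_j=(N_1,\ldots,N_j)$. The side inputs at step $j$ are a known function $\uC_j=c_j(H_j)$. Let $\uA$ and $\uA'$ be two further independent draws from $\P_A$.

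We compare two values of $V_{j-1}$ through the distributions they induce on $V_j$, where values of $V_j$ are in turn compared through their own consequences. Set $d_r(y,y';h_r)=(y-y')^2$ and, for $j=r,\ldots,1$,
\begin{equation}\label{eq:d}
d_{j-1}(v,v';h_{j-1})=\iiint e^{-d_j(x,x';h_j)}\,\Delta(dx)\,\Delta(dx')\,\nu_j(dn_j),
\end{equation}
where $h_j=(h_{j-1},n_j)$ and $\Delta=\p_j(\cdot\mid v,c_j(h_j))-\p_j(\cdot\mid v',c_j(h_j))$.

\begin{definition}[Measures of path-specific influence]\label{def:measure}
For a chordless path, use the tied scheme to define
\[\Theta_\pi=\E[d_0(\uA,\uA')],\qquad \theta_\pi=\cov\{\uA,Y_\pi(\uA,\uC)\},\]
the latter when both variables have finite variance. For an arbitrary path, let $\Theta^*_\pi=\E[d_0(\uA,\uA')]$ under the free scheme.
\end{definition}

The measure $\Theta_\pi$ is nonnegative and needs no moment conditions. The measure $\theta_\pi$ supplies a sign. In a linear model it is the variance of $A$ times the product of the coefficients along $\pi$.

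\begin{theorem}[Identification and validity]\label{t:valid}
The measures in Definition~\ref{def:measure} are identified. For every chordless path, $\Theta_\pi$ and $\theta_\pi$ satisfy the sharp null criterion, $\theta_\pi$ satisfies the monotonicity criterion, and $\theta_\pi=\cov\{\uA,\mu_\pi(\uA,\uC)\}$, where
\[\mu_\pi(v_0,c)=\int v_r\prod_{j=1}^r\p_j(dv_j\mid v_{j-1},c_j).\]
\end{theorem}

\begin{remark}
The proof shows that $Y_\pi(\uA,\uC)=Y_\pi(\uA',\uC)$ almost surely when $\pi$ is inactive, so the draws may be reweighted. By the identification formulas in Theorem 9 of \citet{diaz}, the effects $\psi_{P_1}$, $\psi_{P_2}$ and $\psi_{P_4}$ are weighted averages of $\mu_\pi(1,c)-\mu_\pi(0,c)$. We therefore recover their validity.
\end{remark}

Call $\pi$ \textit{inert} if, with probability one, $Y_\pi(a,c)$ does not depend on $a$ for any $c$. An inert path is inactive, because $Y(\bar a)=Y_\pi(a_\pi,c)$ for side inputs $c$ that do not depend on $a_\pi$.

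\begin{theorem}[Completeness]\label{t:complete}
For every path $\pi$, we have $\Theta^*_\pi(\P)=0$ if and only if $\P$ is generated by an SCM in which $\pi$ is inert. If $\pi$ has no fork, then
\[\Theta_\pi(\P)=0\quad\Longleftrightarrow\quad \P\text{ is compatible with the sharp null for }\pi.\]
\end{theorem}

\begin{remark}\label{r:bisim}
For categorical variables, write $v\sim_{h_j}v'$ when $d_j(v,v';h_j)=0$. By Lemma~\ref{l:hilbert}, these are equivalence relations, $\sim_{h_r}$ is equality, and
\begin{equation}\label{eq:bisim}
v\sim_{h_{j-1}}v'\iff \p_j(K\mid v,c_j(h_j))=\p_j(K\mid v',c_j(h_j))\ \text{ for all $n_j$ and all classes $K$ of $\sim_{h_j}$}.
\end{equation}
The measure vanishes when all exposure levels are equivalent, and only then. Relation~\eqref{eq:bisim} is a form of the probabilistic bisimulation of \citet{larsen}, whose connection to couplings of Markov chains is well known \citep{chen}. Recursion~\eqref{eq:d} uses the idea of iterated kernel mean embeddings \citep{salvi}. In Example~\ref{ex:incomplete}, the three levels of $Z$ are inequivalent and their distribution depends on $A$. Hence $\Theta_{P_2}>0$.
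\end{remark}

\section{Optimality of the proposed measures}\label{sec:opt}

We now ask whether another measure could do better on paths with forks. A general formula must apply to categorical data, so we study that case. Fix finite state spaces, each with at least two levels, for the exposures and the outcome. A \textit{system} $\p$ consists of finite state spaces for the mediators and conditional probability tables $\p_V(\cdot\mid\pa(V))$ for all vertices. A system is \textit{positive} if all entries are positive, and we then identify it with its joint distribution.

A system $\q$ \textit{refines} $\p$ if it differs only by splitting mediator levels and adding levels that never occur. Formally, each vertex has a set $\mathcal X_V^\circ$ of states of $\q$ and a map $\ell_V$ from this set to the states of $\p$. For exposures and the outcome, these are the whole space and the identity. Whenever the parents take values $x$ in these sets, $\q_V(\cdot\mid x)$ must be concentrated on $\mathcal X_V^\circ$ and have image $\p_V(\cdot\mid\ell(x))$ under $\ell_V$.

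\begin{definition}[Analytic measure]\label{def:analytic}
A real function $\Psi$ of positive systems is \textit{analytic} if:
\begin{itemize}
\item[(i)] for fixed state spaces, it is a real-analytic function of the tables;
\item[(ii)] $\Psi(\q_n)\to\Psi(\p)$ whenever positive systems $\q_n$ on fixed state spaces converge to a refinement of a positive system $\p$.
\end{itemize}
\end{definition}

Consider any finite simulation that draws copies of the variables from their tables, each given previously drawn copies of its parents, and records only copies of the exposures and the outcome. The distribution of the record is polynomial in the tables and unchanged by refinement. Every real-analytic function of finitely many such distributions is therefore an analytic measure. This covers the mean, covariance and Kullback--Leibler contrasts of \citet{diaz}, the interventional effects of \citet{vvr}, and $\theta_\pi$. The measures $\Theta_\pi$ and $\Theta_\pi^*$ are also analytic. Indeed, \eqref{eq:d} composes polynomials and exponentials, and backward induction shows that a refinement replaces $d_j$ on the sets $\mathcal X^\circ_V$ by $d_j\circ\ell$.

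\begin{theorem}[Optimality]\label{t:opt}
Let $\Psi$ be an analytic measure.
\begin{itemize}
\item[(i)] If $\pi$ is chordless and $\Psi$ is valid for $\pi$, then $\Psi(\p)=0$ whenever $\Theta_\pi(\p)=0$.
\item[(ii)] If $\Psi$ vanishes whenever all paths that have a chord are simultaneously inactive, then $\Psi$ is identically zero.
\end{itemize}
\end{theorem}

The proof lets a mediator display, with small probability $\epsilon$, a certificate that it takes the same level under every intervention. We build models in which the sharp null holds because the certificates are truthful. Their tables are affine in $\epsilon$ and reduce to $\p$ at $\epsilon=1$. An analytic measure that vanishes for small $\epsilon$ must also vanish there.

\begin{theorem}[Forks prevent completeness]\label{t:hard}
Fix $\mathcal G$ and $\pi$. Consider the problem of deciding whether a positive system with rational tables is compatible with the sharp null for $\pi$. If $\pi$ has no fork, the problem can be solved in polynomial time. If $\pi$ has a fork, the problem is NP-hard, and no valid analytic measure is complete.
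\end{theorem}

The measure $\theta_\pi$ is nonzero when each $V_j$ is a noisy copy of $V_{j-1}$. Theorems~\ref{t:valid}--\ref{t:hard} thus give the following classification.

\begin{coro}
A path has a nonzero valid analytic measure if and only if it has no chord. It has a complete analytic measure if and only if it has no fork. For a set of paths, there is a nonzero analytic measure that vanishes whenever all of them are inactive if and only if the set contains a chordless path.
\end{coro}

For example, the complete graph with one exposure and $K$ ordered mediators has $2^K$ paths. Exactly $K+1$ of them have a nonzero valid analytic measure, namely those through at most one mediator.

\begin{remark}
Both conditions of Definition~\ref{def:analytic} are needed in Theorem~\ref{t:opt}(ii). The distance from zero to the sharp identification interval for the natural effect along $P_3$ \citep{levis} is valid and not identically zero. It satisfies condition (ii), because the endpoints are optimal transport values, which are continuous and unchanged by refinement. On the other hand, when $Z$ is binary an inactive $P_3$ is inert, since $Z(0)\neq Z(1)$ then covers both levels. The functional that equals $\psi_{P_3}$ for binary $Z$ and zero otherwise is therefore valid, and it satisfies condition (i).
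\end{remark}

\section{Testing mechanisms with categorical data}\label{sec:test}

Suppose that all variables are categorical and that we have $n$ independent observations. Let $\hat\Theta_\pi$ be the plug-in estimator based on empirical tables and marginals. Let $k_j$ be the number of levels of $V_j$, and let $m_j$ be the smallest sample count among its parent configurations. Let $R$ be the total number of parent configurations of $V_1,\ldots,V_r$, and set
\[e_j=\big[2\{k_j\log 2+\log(R/\alpha)\}/m_j\big]^{1/2}.\]

\begin{proposition}\label{prop:test}
Let $\pi$ be chordless. Reject the sharp null if all $m_j>0$ and $\hat\Theta_\pi^{1/2}>\sum_{j=1}^r2^{(j+1)/2}e_j$. This test has level $\alpha$ for every $n$, and its power tends to one whenever $\Theta_\pi(\P)>0$. If $\pi$ has no fork, it is consistent against every distribution at which some level $\alpha$ test has power greater than $\alpha$.
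\end{proposition}

\section{Discussion}\label{sec:disc}

Whether a path can be measured is a different question from whether its natural effect is identified. The natural effect along $A\to Z\to Y$ is not identified, but this path has a complete analytic measure. The natural effect along $A\to M\to Y$ is identified, but this path has none. For a path with a chord, an analyst may use a non-analytic quantity such as a bound. Alternatively, the analyst may test the stronger hypothesis that the path is inert, for which $\Theta^*_\pi$ is complete.

Our measures are not designed to add up to the total effect. We have not developed estimators of $\Theta_\pi$ for continuous variables, although Theorems~\ref{t:valid} and \ref{t:complete} cover them. We also leave open the form of the best analytic measure for the joint null of an arbitrary set of paths, and the extension to hidden confounders.

\appendix
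\section{Proofs}

\subsection{Theorem~\ref{t:valid}}

The two lemmas in this subsection apply to both schemes.

\begin{lemma}\label{l:hilbert}
There are measurable maps $T_j(v;h_j)$ into separable Hilbert spaces such that $T_r(y;h_r)=y$ and $d_j(v,v';h_j)=\|T_j(v;h_j)-T_j(v';h_j)\|^2$. Moreover, $T_{j-1}(v;h_{j-1})=T_{j-1}(v';h_{j-1})$ if and only if, for $\nu_j$-almost every $n_j$, the map $T_j(\cdot;h_j)$ has the same distribution under $\p_j(\cdot\mid v,c_j(h_j))$ and $\p_j(\cdot\mid v',c_j(h_j))$.
\end{lemma}

\begin{proof}
On a separable Hilbert space, define $\Phi(t)=e^{-\|t\|^2}\bigoplus_{k\ge0}(2^k/k!)^{1/2}t^{\otimes k}$, so that $\langle\Phi(t),\Phi(t')\rangle=e^{-\|t-t'\|^2}$. We recall the standard proof that $\mu\mapsto\int\Phi\,d\mu$ is injective on probability measures. If $\int\Phi\,d(\mu-\mu')=0$, then $\int\langle t,u\rangle^ke^{-\|t\|^2}d(\mu-\mu')=0$ for all $k$ and $u$. The function $e^{\|u\|\|t\|-\|t\|^2}$ is bounded in $t$, so we may sum the exponential series. Thus the Fourier transform of $e^{-\|t\|^2}(\mu-\mu')$ vanishes, and $\mu=\mu'$.

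Now let $T_{j-1}(v;h_{j-1})$ be the function
\begin{equation}\label{eq:T}
n_j\mapsto\int\Phi(T_j(x;h_j))\,\p_j(dx\mid v,c_j(h_j)),
\end{equation}
viewed as an element of the Hilbert-valued space $L^2(\nu_j)$. Expanding the squared distance gives \eqref{eq:d}, and injectivity gives the last claim.
\end{proof}

By positivity, $\p_j(\cdot\mid v,c_j(h_j))$ is determined by $\P$, and is equivalent to $\P_{V_j}$, for almost every $(v,h_j)$ under the product of $\P_{V_{j-1}}$ and the law of $H_j$. Backward induction in \eqref{eq:T} shows that each $T_j$ is determined almost everywhere. Hence $\Theta_\pi$ and $\Theta_\pi^*$ are identified, and the same argument applies to $\mu_\pi$. We may therefore take $\p_j(\cdot\mid v,c)$ to be the law of $f_{V_j}(v,c,U_{V_j})$. Independence of the errors then gives $\E[Y_\pi(a,c)]=\mu_\pi(a,c)$, and the formula for $\theta_\pi$ follows.

\begin{lemma}\label{l:sound}
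If $Y_\pi(\uA,\uC)=Y_\pi(\uA',\uC)$ almost surely, then $\E[d_0(\uA,\uA')]=0$.
\end{lemma}

\begin{proof}
Let $X_j$ and $X_j'$ follow \eqref{eq:chain} from $\uA$ and $\uA'$, with side inputs $\uC$. We claim that $T_j(X_j;H_j)=T_j(X_j';H_j)$ almost surely. For $j=r$ this is the hypothesis. Suppose it holds for $j$. Apply $\Phi$ and take expectations given $(X_{j-1},X'_{j-1},H_j)$, which is independent of $U_{V_j}$. The functions \eqref{eq:T} for $X_{j-1}$ and $X'_{j-1}$ then agree at $N_j$ almost surely. Since $N_j$ is independent of $(X_{j-1},X'_{j-1},H_{j-1})$, they agree in $L^2(\nu_j)$ almost surely. This proves the claim for $j-1$, and the case $j=0$ is the lemma.
\end{proof}

Now let $\pi$ be chordless. Put $U_\pi=(U_{V_1},\ldots,U_{V_r})$, and let $O$ be the vector of factual values of all vertices other than $V_1,\ldots,V_r$. Take a coordinate $S$ of $O$. Its parents are functions of $U_\pi$ and the earlier coordinates of $O$, and $U_S$ is independent of these. Given them, $S$ has law $\p_S(\cdot\mid\pa(S))$, which is almost surely equivalent to $\P_S$. Induction along the order gives
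\begin{equation}\label{eq:equiv}
\text{the law of $(U_\pi,O)$ is equivalent to }\ \mathrm{law}(U_\pi)\otimes\textstyle\bigotimes_S\P_S .
\end{equation}

Define a random assignment $\bar a$ as follows. If an exposure $B$ is a side input of $V_j$, give the path $(B,V_j,\ldots,V_r)$ the corresponding draw in $\uC_j$. Give every remaining path except $\pi$ the factual value of its exposure. Since $\pi$ is chordless, a mediator $S$ that is a side input of $V_j$ lies off $\pi$. All paths ending in $(S,V_j,\ldots,V_r)$ therefore carry factual exposures, so this version of $S$ is factual. Hence $Y(\bar a)=Y_\pi(a_\pi,\tilde C)$, where $\tilde C$ is $\uC$ with the mediator draws replaced by factual values.

If $\pi$ is inactive, then $Y_\pi(\uA,\tilde C)=Y_\pi(\uA',\tilde C)$ almost surely. This event depends only on $(U_\pi,O)$ and on the exposure draws, which are independent of $(U_\pi,O)$. By \eqref{eq:equiv}, it still has probability one with $\uC$ in place of $\tilde C$. Lemma~\ref{l:sound} gives $\Theta_\pi=0$. Finally,
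\[2\theta_\pi=\E\big[(\uA-\uA')\{Y_\pi(\uA,\uC)-Y_\pi(\uA',\uC)\}\big].\]
The same argument shows that the integrand is almost surely zero, nonnegative or nonpositive when $Y(\bar a)$ is constant, nondecreasing or nonincreasing in $a_\pi$, respectively. \qed

\subsection{Theorem~\ref{t:complete}}

If $\pi$ is inert, Lemma~\ref{l:sound} gives $\Theta_\pi^*=0$. Conversely, suppose that $\Theta_\pi^*=0$. In the free scheme $T_j$ does not depend on $h_j$. The map $T_0$ is almost everywhere constant, and we redefine it to be constant. We use the fact that a probability kernel into a standard Borel space can be realized as a measurable function of its argument and a uniform variable \citep[Lemma 3.22]{kallenberg}.

Fix $j$. Let $V\sim\P_{V_{j-1}}$ and $C\sim\nu_j$ be independent, draw $X$ from $\p_j(\cdot\mid V,C)$, and put $T=T_j(X)$. Let $V'$ be a conditionally independent copy of $V$ given $T_{j-1}(V)$, with $(V,V')$ independent of $C$. By Lemma~\ref{l:hilbert}, the conditional laws of $T$ at $(V,C)$ and at $(V',C)$ agree almost surely. Averaging over $V'$ shows that the law of $T$ given $(V,C)$ depends only on $(T_{j-1}(V),C)$.

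Realize this law by a function $g(T_{j-1}(v),c,u)$, and realize the law of $X$ given $(V,C,T)$ by a function $k(v,c,t,u')$. Also realize the law of $X$ given $T$. Fixing a typical value of its uniform argument gives, by Fubini's theorem, a measurable $\sigma$ such that $D=\{t:T_j(\sigma(t))=t\}$ contains $T$ almost surely. Wherever $g\notin D$, replace $g$ by a fixed element of $D$. Wherever $T_j(k(v,c,t,u'))\ne t$, replace $k$ by $\sigma(t)$. These changes are invoked with probability zero. Thus
\[f_{V_j}(v,c,u,u')=k\big(v,c,g(T_{j-1}(v),c,u),u'\big)\]
realizes $\p_j(\cdot\mid v,c)$ for almost every $(v,c)$. For all arguments, it satisfies
\begin{equation}\label{eq:factor}
T_j\big(f_{V_j}(v,c,u,u')\big)=g(T_{j-1}(v),c,u).
\end{equation}

Realize the conditional laws of the other vertices arbitrarily, with independent errors. By positivity the resulting SCM generates $\P$. Since $T_0$ is constant, \eqref{eq:factor} shows inductively that $T_j(X_j)$ in \eqref{eq:chain} does not depend on $a$, whatever the side inputs. For $j=r$ this says that $\pi$ is inert.

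If $\pi$ has no fork, it is chordless and $\Theta_\pi=\Theta^*_\pi$. The second claim follows from the first and Theorem~\ref{t:valid}. \qed

\subsection{Theorem~\ref{t:opt}}

Fix a positive system $\p$. We call its states \textit{levels}. Both parts use the following two devices.

\paragraph{Continuation.} We will construct systems $\q^\epsilon$, $0\le\epsilon\le1$, on fixed state spaces. They are affine in $\epsilon$, their tables for exposures and the outcome are positive, and $\q^1$ refines $\p$. Let $\q^{\epsilon,\delta}$ be the positive system obtained by mixing each mediator's table with the uniform distribution, with weight $\delta\in(0,1)$. In an SCM, we realize this by letting each mediator be \textit{frozen} with probability $\delta$. A frozen mediator takes one uniformly drawn state whatever its inputs.

It suffices to find $\epsilon_0>0$ such that $\Psi(\q^{\epsilon,\delta})=0$ for all $\epsilon\le\epsilon_0$ and all $\delta$. Condition (i) of Definition~\ref{def:analytic} then gives $\Psi(\q^{1,\delta})=0$. Letting $\delta\to0$, condition (ii) gives $\Psi(\p)=0$.

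\paragraph{Certificates.} For each vertex $V$, let $F_V$ be a random function of the parent levels $x$, with independent values $F_V(x)\sim\p_V(\cdot\mid x)$. Put $\kappa_V(x,v)=\prod_{x'\ne x}\p_V(v\mid x')$, and let $\epsilon_0>0$ be the smallest of these numbers. For $\epsilon\le\epsilon_0$ and an independent uniform $\xi_V$, define
\[J_V(x)=\one\{F_V\text{ is a constant function and }\xi_V\le\epsilon/\kappa_V(x,F_V(x))\}.\]
Then $\P\{F_V(x)=v,J_V(x)=1\}=\epsilon\,\p_V(v\mid x)$. So, for each $x$, the variable $J_V(x)$ is Bernoulli$(\epsilon)$ and independent of $F_V(x)$. Nevertheless, $J_V(x)=1$ implies that $F_V$ is constant.

\paragraph{Part (i).} Suppose that $\Theta_\pi(\p)=0$. For each $h_j$ and each class $K$ of $\sim_{h_{j-1}}$, draw a class $K'$ of $\sim_{h_j}$ with the common probabilities in \eqref{eq:bisim}. For each $v\in K$, draw $G_j(v,h_j)$ from $\p_j(\cdot\mid v,c_j(h_j))$ conditioned on $K'$. Do this independently for each $j$. Then $G_j(v,h_j)\sim\p_j(\cdot\mid v,c_j(h_j))$, and $G_j(\cdot,h_j)$ maps equivalent levels to equivalent levels. All exposure levels are equivalent, so
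\begin{equation}\label{eq:const}
G_r(\cdot,h_r)\circ\cdots\circ G_1(\cdot,h_1)\ \text{ is constant for every }h_r.
\end{equation}

Define $\q^\epsilon$ as follows.
\begin{itemize}
\item An exposure uses its table in $\p$ at the levels of its parents.
\item A mediator $S$ off $\pi$ draws a level in the same way, and appends an independent Bernoulli$(\epsilon)$ bit. It is \textit{certified} if the bit is one.
\item The vertex $V_j$ receives a pair $(v,h_{j-1})$ from $V_{j-1}$, where $h_0$ is empty. It forms $h_j$ by appending the levels of the side inputs first used at step $j$. Let $c$ be $c_j(h_j)$ with the entry of each certified side input replaced by the level actually received. The vertex draws a level from $\p_j(\cdot\mid v,c)$ and, if $j<r$, appends $h_j$.
\end{itemize}
This system is affine in $\epsilon$. At $\epsilon=1$ every mediator off $\pi$ is certified, so $c$ consists of the levels actually received. Forgetting bits and histories shows that $\q^1$ refines $\p$.

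For $\epsilon\le\epsilon_0$, realize each unfrozen $S$ by $(F_S(x),J_S(x))$. Realize the level of an unfrozen $V_j$ by $G_j(v,h_j)$ when $c=c_j(h_j)$, and by any draw with the required law otherwise. This SCM generates $\q^{\epsilon,\delta}$.

Fix the errors and an assignment $\bar a$. If a mediator on $\pi$ is frozen, then $Y(\bar a)$ does not depend on $a_\pi$. Otherwise, the histories formed along $\pi$ consist of levels of versions of the side inputs, and do not depend on $a_\pi$. If one version of $S$ is certified, then $S$ is frozen or $F_S$ is constant, so all versions of $S$ have the same level. Hence $c=c_j(h_j)$ at every step along $\pi$. By \eqref{eq:const}, $\pi$ is inactive, and so $\Psi(\q^{\epsilon,\delta})=0$.

\paragraph{Part (ii).} A \textit{query} is an assignment of levels to a subset of the mediators, possibly empty. A state of the mediator $V$ in the new system is either a map from queries to levels of $V$, or a \textit{certified level} $\hat v$. A map answers a query by its value there, and $\hat v$ answers every query by $v$.

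Given states of the parents of $V$ and a query $\omega$, define a configuration $x_V(\omega)$ of parent levels as follows. Go through the mediator parents of $V$ in topological order. If the current query assigns the parent, use that level. Otherwise \textit{consult} the parent: submit the current query to it, use its answer as its level, and add that assignment to the query. For exposure parents, use the values received.

Define $\q^\epsilon$ as follows.
\begin{itemize}
\item Suppose that all mediator parents of a mediator $V$ are certified, or that it has none. Let $x$ be the parent levels and draw $v\sim\p_V(\cdot\mid x)$. The state of $V$ is $\hat v$ with probability $\epsilon$, and the constant map $v$ otherwise.
\item If some mediator parent is not certified, the state of $V$ is distributed as the random map $\omega\mapsto F_V(x_V(\omega))$.
\item An exposure or outcome $V$ has distribution $\p_V(\cdot\mid x_V(\emptyset))$.
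\end{itemize}
This system is affine in $\epsilon$, and $\q^1$ refines $\p$ through the certified levels. For $\epsilon\le\epsilon_0$, realize the first rule by $v=F_V(x)$, certified when $J_V(x)=1$. Use the same $F_V$ in the second rule, and set $V=F_V(x_V(\emptyset))$ in the third. With freezing, this SCM generates $\q^{\epsilon,\delta}$.

Fix the errors. For a mediator $L$, let $R_L$ be the set of answers of its frozen state if it is frozen, and the range of $F_L$ otherwise. Every answer of every version of $L$ lies in $R_L$. If some version of $L$ is certified, then $R_L$ is a singleton. Call a query \textit{admissible} if the level it assigns to each assigned $L$ lies in $R_L$. Consultations preserve admissibility.

Every version of an unfrozen mediator $V$ answers an admissible query $\omega$ by $F_V(x_V(\omega))$. Under the second rule this is the definition. Under the first rule, $R_L$ is a singleton for each mediator parent $L$, so $x_V(\omega)=x$.

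Consequently $Y(\bar a)$ can be computed recursively. Start at $Y$ with the empty query. A consulted version that is frozen answers from its frozen state. Any other consulted version evaluates $F_V(x_V(\omega))$, consulting its own parents as needed. This procedure reads the coordinate of a path $(V_0,\ldots,V_r)$ only if the consultations descend along $V_r,V_{r-1},\ldots,V_1$.

Along such a descent, the query submitted to $V_i$ assigns every mediator that precedes $V_i$ and is a parent of one of $V_{i+1},\ldots,V_r$. For parents of $V_{i+1}$, this holds because they are processed in order. For parents of later vertices, it holds by induction, since queries only grow. If $V_{i-1}\to V_j$ is a chord, then $V_{i-1}$ is already assigned in the query submitted to $V_i$, and is not consulted.

The procedure therefore never reads the coordinate of a path with a chord. All such paths are inactive, and $\Psi(\q^{\epsilon,\delta})=0$. \qed

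\subsection{Theorem~\ref{t:hard}}

If $\pi$ has no fork, the relations in \eqref{eq:bisim} do not depend on the history. They can be computed in polynomial time, and Theorem~\ref{t:complete} shows that they decide compatibility. Suppose from now on that $\pi$ has a fork.

\paragraph{Choice of a fork.} If $\pi$ has a chord, take a chord $V_{i-1}\to V_j$ with $j-i$ minimal, and put $S=V_{i-1}$ (case I). Otherwise take any fork $S$, and let $V_i$ and $V_j$, $i<j$, be its first two children among $V_1,\ldots,V_r$ (case II). In both cases,
\begin{equation}\label{eq:side}
\text{none of $S,V_i,\ldots,V_r$ is a side input of any of $V_{i+1},\ldots,V_{j-1}$.}
\end{equation}
Choose a directed route $\rho$ from an exposure to $S$ through mediators. If it meets $\pi$, make it follow $\pi$ up to their last common vertex. A \textit{relay} is a mediator other than $S$ that lies on $\rho$ or among $V_1,\ldots,V_{i-1}$. Each relay, and $S$ itself, precedes $V_i$ and has a unique predecessor on these routes.

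\paragraph{The reduction.} Take a formula in conjunctive normal form with variables $1,\ldots,n$ and $m$ clauses, no clause containing a variable with both signs. Let $g$ be the number of vertices, $\beta=1/(n+1)$ and $\eta=\beta/(20mg)$.

Exposures are independent and uniform. Code one level of each as $0$ and all others as $1$, and name two outcome levels $\pm1$. Mediators outside $\pi$ and $\rho$ have a single state. Every other vertex is uniform on its state space with probability $\eta$, and otherwise follows these rules.
\begin{itemize}
\item Relays are binary and copy their predecessor.
\item The states of $S$ are a symbol $o$, the clauses and the variables. If its predecessor equals $x$, then $S\sim\lambda_x$. Here $\lambda_0$ puts mass $\beta$ on $o$, $\beta/m$ on each clause and $(1-2\beta)/n$ on each variable. The law $\lambda_1$ puts mass $\beta/m$ on each clause and $\beta$ on each variable.
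\item The vertex $V_i$ draws $B=(I,b_1,b_2)$ uniformly from $\{1,\ldots,n\}\times\{\pm1\}^2$. If $S$ is the variable $I$, and in case II also $V_{i-1}=1$, it overwrites one bit by the other. The resulting law does not depend on which bit is overwritten.
\item The vertices $V_{i+1},\ldots,V_{j-1}$ and $V_{j+1},\ldots,V_r$ copy their predecessor on $\pi$.
\item $V_j=\phi_S(V_{j-1})$, where $\phi_o=b_1b_2$ and $\phi_k=1$ for each variable $k$. For a clause $C$, the value $\phi_C(I,b_1,b_2)$ is $b_1$ if $I$ occurs positively in $C$, $b_2$ if it occurs negatively, and $b_1b_2$ if it does not occur.
\end{itemize}
These rules define a positive rational system $\p$ in polynomial time. We show that it is compatible with the sharp null exactly when the formula is satisfiable.

\paragraph{Satisfiable implies compatible.} Fix a satisfying assignment and, for each clause $C$, a variable $k(C)$ that satisfies it. Couple $\lambda_0$ and $\lambda_1$ by putting mass $\beta/m$ on each pair $(o,C)$ and each pair $(C,k(C))$, and the remaining mass on pairs of variables. This is possible because $\lambda_1(k)=\beta$ for every variable. Use this coupling for the two responses of $S$. At $V_i$, keep $b_1$ when $I$ is true and keep $b_2$ when $I$ is false. Realize the uniform noise by freezing.

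If a vertex of $\pi$ is frozen, $a_\pi$ has no effect, so suppose that none is. The versions of $S$ lie in a singleton or in a set $\{o,C\}$, $\{C,k(C)\}$ or $\{k,k'\}$. Let $s$ be the version received by $V_j$. If $s=o$, no bit is overwritten. If $s$ is a clause, an overwrite preserves the bit that $\phi_s$ reads. If $s$ is a variable, $\phi_s$ is constant. In each case $V_j=\phi_s(B)$, which does not depend on $a_\pi$. Thus $\pi$ is inactive.

\paragraph{Compatible implies satisfiable.} Take any SCM that generates $\p$ and in which $\pi$ is inactive. Fix one level coded $1$ for each exposure. For $L$ a relay or $S$, let $L^x$ be its version when its designated route carries $x\in\{0,1\}$ and all other routes into it carry $0$. Let $\mathcal E$ be the event that $L^x=x$ for all relays and both $x$, and put
\[\gamma(s,s')=\P(\mathcal E,\ S^0=s,\ S^1=s').\]
Each copying step fails with conditional probability at most $\eta$. Thus $\P(\mathcal E^c)\le2g\eta$, and the law of $S^x$ is within $g\eta$ of $\lambda_x$ on every set. The marginals of $\gamma$ are therefore within $\zeta=3g\eta$ of $\lambda_0$ and $\lambda_1$ on every set. Note that $5\zeta<\beta/m$.

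Consider assignments that are zero except on $\pi$ and on the paths that follow $\rho$, enter $V_i$ or $V_j$, and continue along $\pi$. Take two of them that differ only in $a_\pi$, and let $X_l$ and $X_l'$ be the versions of $V_l$ along $\pi$. The error $U_{V_l}$ is independent of the inputs of both versions. Hence, if $X_l=X_l'$ almost surely, the two inputs almost surely give equal rows of $\p_l$. Starting from $X_r=X_r'$ and working backwards, we obtain
\begin{equation}\label{eq:agree}
\phi_{S^b}(X_{j-1})=\phi_{S^b}(X'_{j-1})\quad\text{almost surely},
\end{equation}
where $S^b$ is the version received by $V_j$, and we may choose either $b$.

By \eqref{eq:side}, on $\mathcal E$ the side inputs of $V_i,\ldots,V_{j-1}$ are constants, except for $S$ at $V_i$ in case II. So on $\mathcal E$ we have $X_{j-1}=\Gamma(s)$ in case I and $X_{j-1}=\Gamma(a_\pi,s)$ in case II, where $s$ is the version of $S$ received by $V_i$. The random function $\Gamma$ depends only on $U_{V_i},\ldots,U_{V_{j-1}}$, and is thus independent of $(\mathcal E,S^0,S^1)$. Whenever $\gamma(s,s')>0$, equation \eqref{eq:agree} therefore gives, almost surely,
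\begin{align*}
\phi_t(\Gamma(s))&=\phi_t(\Gamma(s'))\quad\text{for }t\in\{s,s'\}&&\text{in case I},\\
\phi_s(\Gamma(0,s'))&=\phi_s(\Gamma(1,s'))&&\text{in case II}.
\end{align*}

For a variable $k$, let $(B_k,B_k')$ be $(\Gamma(k),\Gamma(o))$ in case I and $(\Gamma(1,k),\Gamma(0,k))$ in case II. The difference of their mass functions is a positive multiple of $\one\{I=k\}b_1b_2$. Comparing expectations shows that
\begin{equation}\label{eq:parity}
\text{no function equal to $b_1b_2$ on $\{I=k\}$ agrees almost surely at $B_k$ and $B_k'$.}
\end{equation}
Applied to $\phi_o$, this gives $\gamma(o,k)=0$ for every variable $k$. The marginal bounds now give $\gamma(o,\text{clauses})\ge\beta-2\zeta$ and, for every clause $C$,
\[\gamma(o,C)\ge\beta/m-3\zeta>0,\qquad\gamma(C,\text{clauses})\le3\zeta,\qquad\gamma(C,\text{variables})\ge\beta/m-5\zeta>0.\]

For each $C$, choose $k=k(C)$ with $\gamma(C,k)>0$. Then $\phi_C(B_k)=\phi_C(B'_k)$ almost surely; in case I we pass through $\Gamma(C)$, using $\gamma(o,C)>0$. By \eqref{eq:parity}, $k$ occurs in $C$. If two clauses $C$ and $C'$ chose the same variable with opposite signs, then $\phi_C\phi_{C'}$ would contradict \eqref{eq:parity}. The chosen literals are thus consistent and satisfy the formula. This proves NP-hardness.

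\paragraph{No analytic measure is complete.} Take an unsatisfiable formula, so that $\p$ is not compatible. In case I, every valid analytic measure vanishes at $\p$ by Theorem~\ref{t:opt}(ii). In case II, build the SCM used for satisfiable formulas, but with an arbitrary coupling of $\lambda_0$ and $\lambda_1$ and arbitrary truth values. It still generates $\p$. In the tied scheme, $V_i$ and $V_j$ receive the same $s$. Either no bit is overwritten or $\phi_s$ is constant, so $Y_\pi(\uA,\uC)=Y_\pi(\uA',\uC)$. Lemma~\ref{l:sound} gives $\Theta_\pi(\p)=0$. By Theorem~\ref{t:opt}(i), every valid analytic measure vanishes at $\p$. \qed

\subsection{Proposition~\ref{prop:test}}

Condition on the sampled parents of $V_j$, and apply Hoeffding's inequality to each subset of its levels. A row of $\hat\p_j$ differs from the true row by more than $e_j$ in $\ell_1$ with probability at most $2^{k_j}e^{-m_je_j^2/2}=\alpha/R$. Outside an event of probability at most $\alpha$, either some $m_j=0$ and we do not reject, or all these bounds hold. Assume the latter.

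Let $\hat T_j$ and $\tilde T_j$ be given by \eqref{eq:T} with the empirical and the true tables, respectively, using the empirical weights $\hat\nu_j$ for both. These weights are positive, and \eqref{eq:bisim} is the same for all positive weights. Under the null, $\tilde T_0$ is therefore constant. The map $\Phi$ has norm one and is $\sqrt2$-Lipschitz, so
\[\sup\|\hat T_{j-1}-\tilde T_{j-1}\|\le e_j+\sqrt2\,\sup\|\hat T_j-\tilde T_j\|.\]
Since $\hat T_r=\tilde T_r$, we get $\hat\Theta_\pi^{1/2}\le2\sum_j2^{(j-1)/2}e_j$, and we do not reject.

Consistency follows from $\hat\Theta_\pi\to\Theta_\pi$ and $e_j\to0$ almost surely. If $\pi$ has no fork and $\Theta_\pi(\P)=0$, then $\P$ is a null distribution by Theorem~\ref{t:complete}. No level $\alpha$ test has power greater than $\alpha$ there. \qed

\end{document}
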